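\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P_2}
\newcommand{\cL}{\mathcal L}
\newcommand{\bx}{\mathbf x}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The PDE associated with a mean-field SDE:\\ a short proof by finite particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Buckdahn, Li, Peng and Rainer proved that the value function of a mean-field stochastic differential equation is the unique classical solution of a nonlocal PDE, provided that the data have bounded Lipschitz derivatives of first and second order in the state and in the law. We give a short proof of their theorem under the same hypotheses. No process is differentiated with respect to a measure. Instead, one Gronwall estimate, applied three times, bounds the derivatives of the ordinary Kolmogorov function of a finite particle system. Averaging this function over independent initial positions gives approximate solutions whose derivatives are bounded and Lipschitz uniformly in the number of particles. Compactness yields a classical solution, and the finite-dimensional It\^o formula shows that every classical solution is the value function.

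\bigskip
\noindent{\bf Mathematics Subject Classification:} primary 60H10; secondary 60K35.\\
{\bf Keywords:} McKean--Vlasov equation; value function; Lions derivative; particle system; backward Kolmogorov equation.

\section{Introduction}

Let $B$ be a $d$-dimensional Brownian motion, $T>0$ a time horizon, and $\cP$ the space of probability measures on $\R^d$ with finite second moment. Take Lipschitz coefficients $b:\R^d\times\cP\to\R^d$ and $\sigma:\R^d\times\cP\to\R^{d\times d}$, initial data $(t,x)\in[0,T]\times\R^d$, and a square integrable random variable $\xi$ independent of the increments of $B$ after time $t$. The mean-field stochastic differential equation (SDE) and its decoupled companion are
\begin{align}
dX^{t,\xi}_s&=b(X^{t,\xi}_s,\mu_s)\,ds+\sigma(X^{t,\xi}_s,\mu_s)\,dB_s, & X^{t,\xi}_t&=\xi,\label{mkv}\\
dX^{t,x,\xi}_s&=b(X^{t,x,\xi}_s,\mu_s)\,ds+\sigma(X^{t,x,\xi}_s,\mu_s)\,dB_s, & X^{t,x,\xi}_t&=x,\label{dec}
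\end{align}
where $\mu_s$ is the law of $X^{t,\xi}_s$. Writing $P_\xi$ for the law of $\xi$, one associates with a terminal function $\Phi$ the value function
\begin{equation}\label{V}
V(t,x,P_\xi)=\E\big[\Phi(X_T^{t,x,\xi},\mu_T)\big].
\end{equation}
If the data do not depend on the measure, $V$ solves Kolmogorov's backward equation. Buckdahn, Li, Peng and Rainer \cite{BLPR} found the counterpart of this fact in general. Suppose that $b,\sigma,\Phi$ have bounded Lipschitz derivatives of first and second order in $(x,\mu)$. Their main theorem says that $V$ is then the unique classical solution of
\begin{equation}\label{pde}
\partial_tV+\cL V=0\quad\text{on }[0,T]\times\R^d\times\cP,\qquad V(T,\cdot,\cdot)=\Phi,
\end{equation}
where $a=\sigma\sigma^{\top}$ and
\begin{align*}
\cL f(x,\mu)={}&b(x,\mu)\cdot\partial_xf(x,\mu)+\tfrac12a(x,\mu):\partial_x^2f(x,\mu)\\
&+\int\Big(b(y,\mu)\cdot\partial_\mu f(x,\mu,y)+\tfrac12a(y,\mu):\partial_y\partial_\mu f(x,\mu,y)\Big)\mu(dy).
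\end{align*}
No ellipticity is assumed. The difficulty is the regularity of $V$ in $\mu$. In \cite{BLPR} it is obtained by differentiating the solution of \eqref{dec} twice with respect to $P_\xi$. Each derivative has to be constructed, represented by a kernel solving a further system of mean-field SDEs, and shown to be Lipschitz. An It\^o formula for flows of measures then gives the PDE.

Our aim is to show that the finite-dimensional theory suffices (see Theorem \ref{main}). Let $u^N(t,x_0,\dots,x_N)$ be the value function of a system of $N$ interacting particles and one tagged particle, with slightly mollified data. It is smooth and solves an ordinary Kolmogorov equation. We estimate its first three derivatives and set
\[
U^N(t,x,\mu)=\int u^N(t,x,x_1,\dots,x_N)\,\mu(dx_1)\cdots\mu(dx_N).
\]
This is a polynomial in $\mu$, so its derivatives in $\mu$ exist and can be read off. Our estimates say that they are bounded and Lipschitz uniformly in $N$, and $U^N$ solves \eqref{pde} up to a vanishing error. Hence a subsequence converges to a classical solution. A verification argument identifies every classical solution with $V$. Besides standard facts on SDEs in $\R^n$, we need only the well-posedness of \eqref{mkv} and the law of large numbers.

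Mean-field equations arose as limits of particle systems in the work of Kac and McKean; see Sznitman \cite{Sz}. The derivative $\partial_\mu$ is due to Lions \cite{Li}. Differentiation of the flow with respect to the law, carried out also for forward-backward systems by Chassagneux, Crisan and Delarue \cite{CCD}, underlies all the proofs of the theorem that we know. It is presented in \cite{CD} and extended to higher orders in \cite{CST,JL}. For non-degenerate $\sigma$, rougher data can be treated by Malliavin calculus \cite{CMc} or by the parametrix method \cite{CF}.

Several of our ingredients have been used before. The plan of deducing regularity on $\cP$ from derivative estimates for $N$ particles is that of Gangbo and M\'esz\'aros \cite{GM} for deterministic potential games. Jackson and M\'esz\'aros \cite{JM} construct solutions of master equations from such estimates on Nash systems by an Arzel\`a--Ascoli argument. Closest to our Section 4 are Haji-Ali, Hoel and Tempone \cite{HHT}, who bound three derivatives of the particle Kolmogorov function through the variations of the system, for interactions given by kernels, in order to estimate the weak error. Derivatives of the particle flow are also related to those of the mean-field limit in \cite{Zh,DM}. Integration against $\mu^{\otimes N}$ goes back to Lions \cite{Li}, and is combined with mollification by Cosso and Martini \cite{CM}. The use of independent copies in Section 6 follows the proof of the It\^o formula in \cite{CCD}. What we add is a short estimate giving each derivative its required order in $N$ under exactly the hypotheses of \cite{BLPR}, and the observation that averaging turns it directly into the regularity asserted by the theorem.

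The paper is organised as follows. Section 2 fixes the function spaces, and Section 3 introduces the particle system. Its derivatives are estimated in Section 4. In Section 5 we average and pass to the limit. Section 6 contains the verification argument and the main theorem.

\section{Preliminaries}

We equip $\cP$ with the Wasserstein distance $W_2$, which makes it a separable metric space, and put $M(\mu)=(\int|y|^2\mu(dy))^{1/2}$. Random variables are defined on an atomless probability space.

\begin{definition}
A bounded Lipschitz function $g:\cP\times\R^d\to\R^d$ is the \emph{derivative} $\partial_\mu f$ of $f:\cP\to\R$ if the map $\xi\mapsto f(P_\xi)$ has Fr\'echet gradient $g(P_\xi,\xi)$ at every $\xi\in L^2$. Since this gradient is continuous in $\xi$, an equivalent condition is
\begin{equation}\label{ftc}
f(P_{\xi+\eta})-f(P_\xi)=\int_0^1\E\big[g(P_{\xi+r\eta},\xi+r\eta)\cdot\eta\big]\,dr\qquad\text{for all }\xi,\eta\in L^2.
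\end{equation}
\end{definition}

As noted in \cite{BLPR}, such a $g$ is unique. Indeed, $g(\mu,\cdot)$ is determined $\mu$-a.e., hence everywhere if $\mu$ has full support, and such measures are dense in $\cP$.

\begin{definition}
A function $f:\R^d\times\cP\to\R$ belongs to $C^{2,1}_b$ if the derivatives
\[
\partial_xf,\ \ \partial_x^2f\ \text{ at }(x,\mu),\qquad
\partial_\mu f,\ \ \partial_\mu\partial_xf,\ \ \partial_x\partial_\mu f,\ \ \partial_y\partial_\mu f\ \text{ at }(x,\mu,y),\qquad
\partial^2_\mu f\ \text{ at }(x,\mu,y,z)
\]
exist and are bounded and Lipschitz in all their variables. Here $\partial_\mu^2f(x,\mu,y,z)$ is the derivative of $\mu\mapsto\partial_\mu f(x,\mu,y)$, evaluated at $z$. We write $\|f\|_{2,1}$ for the largest of these bounds and Lipschitz constants. The function $f$ itself is Lipschitz, but it need not be bounded.
\end{definition}

\begin{definition}\label{class}
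A \emph{classical solution} is a function $U:[0,T]\times\R^d\times\cP\to\R$ which satisfies \eqref{pde} and has the following properties:
\begin{itemize}
\item[i)] $U(t,\cdot,\cdot)\in C_b^{2,1}$ for each $t$, and its seven derivatives are bounded uniformly in $t$;
\item[ii)] $U(\cdot,x,\mu)\in C^1([0,T])$ for each $(x,\mu)$.
\end{itemize}
The space $C_b^{1,(2,1)}$ of \cite{BLPR} consists of the functions with i), ii) and bounded $\partial_tU$.
\end{definition}

The following lemma will handle both the limit $N\to\infty$ and continuity in time.

\begin{lemma}\label{closed}
Let $f_n\in C^{2,1}_b$ satisfy $\|f_n\|_{2,1}\le C$ and $f_n\to f$ pointwise. Then $f\in C_b^{2,1}$ and $\|f\|_{2,1}\le C$. Each of the seven derivatives of $f_n$ converges pointwise to that of $f$, and $\cL f_n\to\cL f$ pointwise.
\end{lemma}

\begin{proof}
The derivatives of $f_n$ are uniformly bounded and uniformly Lipschitz on separable metric spaces. By the diagonal argument, every subsequence has a further subsequence along which all seven converge pointwise, and the limits obey the same bounds. Each assertion that one function is a derivative of another is an integral identity: either \eqref{ftc} or the fundamental theorem of calculus along a segment of $\R^d$. These identities pass to the limit by dominated convergence, so the limits are the derivatives of $f$. As the derivatives are unique, the whole sequence converges. The last claim follows by dominated convergence, since $b(\cdot,\mu)$ and $a(\cdot,\mu)$ are $\mu$-integrable.
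\end{proof}

Now let $N\ge2$ and $I=\{0,1,\dots,N\}$. For $\bx=(x_0,\dots,x_N)\in(\R^d)^I$ put $m_\bx=\frac1N\sum_{j=1}^N\delta_{x_j}$; the tagged point $x_0$ is not counted. We write $\partial_i$ for the gradient in $x_i$ and $D$ for the differential in $\bx$.

\begin{lemma}\label{proj}
For $f\in C_b^{2,1}$ and $i\in I$, the function $f_i(\bx)=f(x_i,m_\bx)$ is of class $C^2$. For $h,k\in(\R^d)^I$,
\begin{align}
Df_i\,h={}&\partial_xf\cdot h_i+\frac1N\sum_{j=1}^N\partial_\mu f(x_j)\cdot h_j,\label{D1}\\
D^2f_i[h,k]={}&\partial_x^2f[h_i,k_i]+\frac1{N^2}\sum_{j,j'=1}^N\partial_\mu^2f(x_j,x_{j'})[h_j,k_{j'}]\notag\\
&+\frac1N\sum_{j=1}^N\Big(\partial_\mu\partial_xf(x_j)[h_i,k_j]+\partial_x\partial_\mu f(x_j)[h_j,k_i]+\partial_y\partial_\mu f(x_j)[h_j,k_j]\Big),\label{D2}
\end{align}
where the arguments $(x_i,m_\bx)$ are suppressed and matrices are read as bilinear forms.
\end{lemma}

\begin{proof}
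If $\theta$ is uniform on $\{1,\dots,N\}$, then $m_\bx$ is the law of $x_\theta$. Apply \eqref{ftc} with $\xi=x_\theta$, first to $f$ and then to $\partial_xf$ and $\partial_\mu f$. All the partial derivatives that arise are continuous, so the chain rule gives both formulas.
\end{proof}

Finally, for independent $\xi_1,\dots,\xi_N$ of law $\mu$, with empirical measure $m$, put
\[
\varepsilon_N(\mu)=N^{-1}+\big(\E\,W_2(m,\mu)^2\big)^{1/2}.
\]
Then
\begin{equation}\label{lln}
\varepsilon_N(\mu)\le1+2M(\mu)\qquad\text{and}\qquad\varepsilon_N(\mu)\to0\quad\text{as }N\to\infty.
\end{equation}
Indeed, $W_2(m,\mu)\le M(m)+M(\mu)$, and the averages $M(m)^2$ have mean $M(\mu)^2$ and are uniformly integrable. By the law of large numbers, $m\to\mu$ weakly and $M(m)\to M(\mu)$ almost surely, so that $W_2(m,\mu)\to0$ almost surely.

\section{The mean-field SDE and its particle system}

The following assumption holds in the rest of the paper.

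\medskip
\noindent\underline{\bf Hypothesis (H)} The function $\Phi$ and the components of $b$ and $\sigma$ belong to $C_b^{2,1}$.
\medskip

Since $b$ and $\sigma$ are Lipschitz, \eqref{mkv} and \eqref{dec} have unique strong solutions, with second moments bounded on $[t,T]$; see \cite[Theorem 4.21]{CD}. Let $K$ bound the seminorms $\|\cdot\|_{2,1}$ of the data, as well as $|b(0,\delta_0)|$ and $|\sigma(0,\delta_0)|$. The symbol $\lesssim$ denotes an inequality up to a constant which depends only on $d,T,K$ and, where there is one, an exponent $p$. \emph{These constants never depend on $N$.} For instance,
\begin{equation}\label{growth}
|\cL f(x,\mu)|\lesssim\|f\|_{2,1}\big(1+|x|^2+M(\mu)^2\big).
\end{equation}

Give the particles the weights $\lambda_0=\frac12$ and $\lambda_1=\dots=\lambda_N=\frac1{2N}$, and write $\av v=\sum_{i\in I}\lambda_iv_i$. Norms, products and inequalities of families indexed by $I$ are understood index by index; thus $|v|=(|v_i|)_{i\in I}$. For a family $v$ of numbers, vectors or matrices we define two majorants,
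\[
v^*_i=|v_i|+\av{|v|},\qquad v^\sharp_i=|v_i|+\av{|v|^2}^{1/2},
\]
and we put $Q(v,w)=(v^*w^*)^*$. The first majorant will give the correct powers of $N$, and the second accounts for Lipschitz continuity in $W_2$. On nonnegative families both operations are increasing and subadditive, and
\begin{equation}\label{rules}
v\le v^*\le v^\sharp,\qquad v^{**}\le3v^*,\qquad v^{\sharp\sharp}\le3v^\sharp,\qquad\av{v^*w}=\av{vw^*}.
\end{equation}
Both sides of the last identity equal $\av{vw}+\av v\av w$.

Fix a smooth radial probability density $\rho$ on $(\R^d)^I$, supported in the ball of radius $1/N$. For $f\in\{b,\sigma,\Phi\}$ let $f^N=(f^N_i)_{i\in I}$, where $f_i^N=f_i*\rho$ and $f_i(\bx)=f(x_i,m_\bx)$. As $f_i$ is Lipschitz, $f_i^N$ is smooth with bounded derivatives of every order $\ge1$, and $|f^N_i-f_i|\lesssim1/N$.

\begin{lemma}\label{coef}
For $f\in\{b,\sigma,\Phi\}$ and $h,k,l\in(\R^d)^I$ we have, at every point,
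\begin{gather*}
|Df^Nh|\lesssim h^*,\qquad|D^2f^N[h,k]|\lesssim Q(h,k),\\
|D^3f^N[h,k,l]|\lesssim l^\sharp\,Q(h,k)+Q(|h||l|,k)+Q(h,|k||l|).
\end{gather*}
\end{lemma}

\begin{proof}
For $v\ge0$ we have $\frac1N\sum_{j=1}^Nv_j\le2\av v$. Thus \eqref{D1} gives $|Df_i\,h|\lesssim h_i^*$. In \eqref{D2}, the term containing $\partial_y\partial_\mu f$ is $\lesssim\av{|h||k|}$, and the other four together are $\lesssim h_i^*k_i^*$. Hence $|D^2f_i[h,k]|\lesssim Q(h,k)_i$.

When $\bx$ moves to $\bx+l$, the measure $m_\bx$ moves by at most $(2\av{|l|^2})^{1/2}$ in $W_2$. So a derivative of $f$ that acts on $[h_n,k_{n'}]$ in \eqref{D2} changes by $\lesssim l_i^\sharp+|l_n|+|l_{n'}|$. Repeating the previous count with each of these three extra factors, we get
\[
\big|\big(D^2f_i(\bx+l)-D^2f_i(\bx)\big)[h,k]\big|\lesssim\big(l^\sharp Q(h,k)+Q(|h||l|,k)+Q(h,|k||l|)\big)_i.
\]
None of these three bounds involves $\bx$, so they survive convolution with $\rho$. In the last one, replace $l$ by $rl$, divide by $r$ and let $r\downarrow0$.
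\end{proof}

Let $B^0,\dots,B^N$ be independent $d$-dimensional Brownian motions. The particle system and its value function are
\[
dX^i_s=b_i^N(X_s)\,ds+\sigma_i^N(X_s)\,dB^i_s\quad(i\in I),\qquad X_0=\bx,\qquad u^N(t,\bx)=\E\big[\Phi^N_0(X_{T-t})\big].
\]
We use the following classical facts about an SDE in Euclidean space whose coefficients and terminal function are smooth, with bounded derivatives of every order $\ge1$ (see \cite[Section 4.6]{Ku} and \cite[Chapter 5, Sections 5 and 6]{Fr}). The solution is smooth in its initial point. Its derivatives solve the formally differentiated equations and have moments of all orders, bounded in $(s,\bx)$. The function $u^N$ can be differentiated in $\bx$ under the expectation any number of times, is of class $C^{1,2}$, and satisfies
\begin{equation}\label{kolm}
\partial_tu^N+L^Nu^N=0,\qquad L^N=\sum_{i\in I}\Big(b_i^N\cdot\partial_i+\tfrac12\sigma_i^N(\sigma_i^N)^\top:\partial_i^2\Big).
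\end{equation}
Since $\rho$ is radial, uniqueness in law shows that $u^N$ is symmetric in $x_1,\dots,x_N$.

We shall compare $L^N$ with the generator obtained by freezing the measure at some $\mu\in\cP$,
\[
L_\mu=\sum_{i\in I}\Big(b(x_i,\mu)\cdot\partial_i+\tfrac12a(x_i,\mu):\partial_i^2\Big).
\]

\begin{lemma}\label{cons}
Let $\bxi=(\xi_0,\dots,\xi_N)$, where $\xi_0\in L^2$ and $\xi_1,\dots,\xi_N$ are independent with law $\mu$. Let $v$ be a $C^2$ function on $(\R^d)^I$ with $|\partial_iv|+|\partial_i^2v|\le C_0\lambda_i$ for all $i$. Then
\[
\E\big|(L^N-L_\mu)v(\bxi)\big|+\E\big|(L_{m_{\bxi}}-L_\mu)v(\bxi)\big|\lesssim C_0\big(1+M(P_{\xi_0})+M(\mu)\big)\,\varepsilon_N(\mu).
\]
\end{lemma}

\begin{proof}
Put $\Delta=N^{-1}+W_2(m_{\bxi},\mu)$. In both comparisons, the drifts and the diffusion coefficients of particle $i$ differ by $\lesssim\Delta$. The matrices in front of $\partial_i^2$ therefore differ by $\lesssim\Delta(1+|\xi_i|+M(\mu)+\Delta)$. Conclude by the Cauchy--Schwarz inequality, the bound $\E\Delta^2\le\varepsilon_N(\mu)^2$, \eqref{lln} and $\sum_i\lambda_i=1$.
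\end{proof}

\section{Derivatives of the particle system}

For a family of processes $Y=(Y^i)_{i\in I}$ and $p\ge2$, let $\|Y\|_p$ denote the \emph{family} of numbers $\sup_{s\le T}(\E|Y_s^i|^p)^{1/p}$, $i\in I$. The inequalities of Minkowski and H\"older give
\begin{equation}\label{mink}
\|Y^*\|_p\le\|Y\|_p^*,\qquad\|Y^\sharp\|_p\le\|Y\|_p^\sharp,\qquad\big\||Y||Y'|\big\|_p\le\|Y\|_{2p}\|Y'\|_{2p}.
\end{equation}
Consequently Lemma \ref{coef} may be used with random directions, each direction being replaced on the right-hand side by its family of $L^q$ norms for a large enough $q$.

\begin{lemma}\label{lin}
Let $p\ge2$, and let $F,G$ be progressively measurable with $\|F\|_p$ and $\|G\|_p$ finite. The solution of
\[
dY_s^i=\big(Db_i^N(X_s)Y_s+F_s^i\big)\,ds+\big(D\sigma_i^N(X_s)Y_s+G_s^i\big)\,dB_s^i\quad(i\in I),\qquad Y_0=h\in(\R^d)^I,
\]
satisfies $\|Y\|_p\lesssim g^*$, where $g=|h|+\|F\|_p+\|G\|_p$.
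\end{lemma}

\begin{proof}
If $g=0$, then $Y=0$. Otherwise $g_i^*>0$ for every $i$. The functions $y_i(s)=(\E|Y_s^i|^p)^{1/p}$ are bounded on $[0,T]$, because the equation is linear with bounded coefficients. By Lemma \ref{coef} and the inequalities of Burkholder--Davis--Gundy and Minkowski,
\[
y_i(s)^2\lesssim g_i^2+\int_0^sy_i^*(r)^2\,dr.
\]
Put $\varphi(s)=\max_iy_i(s)/g_i^*$. Then $y^*\le\varphi\,g^{**}\le3\varphi\,g^*$, and so $\varphi(s)^2\lesssim1+\int_0^s\varphi(r)^2dr$. Gronwall's lemma gives $\varphi\lesssim1$.
\end{proof}

\begin{proposition}\label{key}
For all $h,k,l\in(\R^d)^I$ we have, on $[0,T]\times(\R^d)^I$,
\[
|Du^Nh|\lesssim\av{|h|},\qquad|D^2u^N[h,k]|\lesssim\av{h^*k^*},\qquad|D^3u^N[h,k,l]|\lesssim\av{h^*k^*l^\sharp}.
\]
\end{proposition}

\begin{proof}
Put $\alpha=h^*$, $\beta=k^*$ and $\gamma=l^\sharp$. By \eqref{rules},
\begin{equation}\label{stable}
\alpha^*\le3\alpha,\qquad\beta^*\le3\beta,\qquad\gamma^*\le\gamma^\sharp\le3\gamma.
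\end{equation}
For a list $A$ of directions, let $Y^A$ be the derivative of $X$ with respect to $\bx$ in these directions. For $f\in\{b,\sigma,\Phi\}$, the corresponding derivative of $f^N(X)$ is $Df^N(X)Y^A+R^A_f$, where
\begin{align*}
R_f^h&=0,\qquad R_f^{hk}=D^2f^N[Y^h,Y^k],\\
R_f^{hkl}&=D^2f^N[Y^{hk},Y^l]+D^2f^N[Y^{hl},Y^k]+D^2f^N[Y^{kl},Y^h]+D^3f^N[Y^h,Y^k,Y^l],
\end{align*}
the derivatives of $f^N$ being evaluated at $X$. Thus $Y^A$ solves the equation of Lemma \ref{lin} with $F=R^A_b$ and $G=R^A_\sigma$. The initial value is $h$ for $A=h$, and zero for derivatives of higher order. We claim that, for every $p\ge2$,
\begin{equation}\label{claim}
\|R_f^A\|_p+\|Y^A\|_p\lesssim w^*,\qquad\text{where}\quad w=
\begin{cases}
|h|&\text{if }A=h,\\
\alpha\beta&\text{if }A=hk,\\
\gamma(\alpha\beta)^*+\beta(\alpha\gamma)^*+\alpha(\beta\gamma)^*&\text{if }A=hkl.
\end{cases}
\end{equation}
By Lemma \ref{lin} and $w^{**}\le3w^*$, it suffices in each case to bound $R^A_f$.

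For $A=h$ there is nothing to check. So $\|Y^h\|_p\lesssim\alpha$, and likewise $\|Y^k\|_p\lesssim\beta$ and $\|Y^l\|_p\lesssim\gamma$.

For $A=hk$, Lemma \ref{coef}, \eqref{mink} and \eqref{stable} give $\|R_f^{hk}\|_p\lesssim Q(\alpha,\beta)\lesssim(\alpha\beta)^*$. So $\|Y^{hk}\|_p\lesssim(\alpha\beta)^*$, and likewise $\|Y^{hl}\|_p\lesssim(\alpha\gamma)^*$ and $\|Y^{kl}\|_p\lesssim(\beta\gamma)^*$.

For $A=hkl$, Lemma \ref{coef} and \eqref{mink} now give
\[
\|R_f^{hkl}\|_p\lesssim Q((\alpha\beta)^*,\gamma)+Q((\alpha\gamma)^*,\beta)+Q((\beta\gamma)^*,\alpha)+\gamma^\sharp Q(\alpha,\beta)+Q(\alpha\gamma,\beta)+Q(\alpha,\beta\gamma).
\]
Each of the six terms is $\lesssim w^*$, by \eqref{rules} and \eqref{stable}. This proves \eqref{claim}.

The derivative of $u^N$ in the directions $A$ is the expectation of the component of index $0$ of $D\Phi^N(X)Y^A+R_\Phi^A$ at time $T-t$. By Lemma \ref{coef} and \eqref{claim}, its absolute value is $\lesssim w_0^*$, and $w_0^*\le3\av w$ because $\lambda_0=\frac12$. This gives the first two estimates. For the third, the last identity in \eqref{rules} and \eqref{stable} yield
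\[
\av w=\av{\gamma^*\alpha\beta}+\av{\beta^*\alpha\gamma}+\av{\alpha^*\beta\gamma}\le9\av{\alpha\beta\gamma}.\qedhere
\]
\end{proof}

In coordinates, the proposition says that each distinct index $j\ge1$ contributes a factor $1/N$. Put $\lambda_{jj}=\lambda_j$, and $\lambda_{jj'}=\lambda_j\lambda_{j'}$ for $j\ne j'$.

\begin{corollary}\label{entries}
For $j,j'\in I$ and $l\in(\R^d)^I$,
\begin{align*}
|\partial_ju^N|&\lesssim\lambda_j, & |\partial_ju^N(t,\bx+l)-\partial_ju^N(t,\bx)|&\lesssim\lambda_j\,l_j^\sharp,\\
|\partial_j\partial_{j'}u^N|&\lesssim\lambda_{jj'}, & |\partial_j\partial_{j'}u^N(t,\bx+l)-\partial_j\partial_{j'}u^N(t,\bx)|&\lesssim\lambda_{jj'}\,(l_j^\sharp+l_{j'}^\sharp).
\end{align*}
\end{corollary}

\begin{proof}
Take for $h$ and $k$ unit vectors supported at the indices $j$ and $j'$, respectively. Then $\av{|h|}=\lambda_j$ and $h_i^*=1_{i=j}+\lambda_j$, and similarly for $k$. For $w\ge0$ we obtain $\av{h^*w}=\lambda_jw_j^*$ and
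\[
\av{h^*k^*w}=1_{j=j'}\lambda_jw_j+\lambda_j\lambda_{j'}\big(w_j+w_{j'}+\av w\big)\le2\lambda_{jj'}(w_j^*+w_{j'}^*).
\]
Use these formulas in Proposition \ref{key} with $w=1$ and with $w=l^\sharp\ge l^*$, and integrate along the segment from $\bx$ to $\bx+l$.
\end{proof}

\section{Regularity of the averaged value function}

For independent $\xi_1,\dots,\xi_N$ of law $\mu$, put $\bxi=(x,\xi_1,\dots,\xi_N)$ and
\[
U^N(t,x,\mu)=\E\,u^N(t,\bxi).
\]

\begin{lemma}\label{avg}
We have $U^N(t,\cdot,\cdot)\in C_b^{2,1}$ and $\|U^N(t,\cdot,\cdot)\|_{2,1}\lesssim1$. Moreover, $U^N$ is continuously differentiable in $t$, and
\begin{equation}\label{approx}
\big|(\partial_tU^N+\cL U^N)(t,x,\mu)\big|+\big|U^N(T,x,\mu)-\Phi(x,\mu)\big|\lesssim\big(1+|x|+M(\mu)\big)\varepsilon_N(\mu).
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be a symmetric $C^2$ function of $n$ points with bounded first and second derivatives. Then $\mu\mapsto\E\,g(\xi_1,\dots,\xi_n)$ has derivative $n\,\E\,\partial_1g(y,\xi_2,\dots,\xi_n)$. Indeed, \eqref{ftc} follows on differentiating $\E\,g(\xi_1+r\eta_1,\dots,\xi_n+r\eta_n)$ in $r$, where the pairs $(\xi_i,\eta_i)$ are independent copies of $(\xi,\eta)$. We apply this to $u^N$, $\partial_0u^N$ and $\partial_1u^N$. Omitting $t$, we find
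\begin{align*}
(\partial_x,\ \partial_x^2)\,U^N&=\E\big[(\partial_0,\ \partial_0^2)\,u^N(x,\xi_1,\dots,\xi_N)\big],\\
(\partial_\mu,\ \partial_\mu\partial_x,\ \partial_x\partial_\mu,\ \partial_y\partial_\mu)\,U^N&=N\,\E\big[(\partial_1,\ \partial_1\partial_0,\ \partial_0\partial_1,\ \partial_1^2)\,u^N(x,y,\xi_2,\dots,\xi_N)\big],\\
\partial_\mu^2U^N&=N(N-1)\,\E\big[\partial_2\partial_1u^N(x,y,z,\xi_3,\dots,\xi_N)\big].
\end{align*}
In each line the prefactor is compensated by the weight in Corollary \ref{entries}, so all seven functions are $\lesssim1$.

To compare their values at $(x,\mu,y,z)$ and $(x',\mu',y',z')$, take independent pairs $(\xi_i,\xi_i')$, each an optimal coupling of $\mu$ and $\mu'$. Let $l$ be the difference of the two resulting arguments of $u^N$. Every differentiated index $j$ carries one of the deterministic points $x,y,z$, and therefore
\[
\E\,l_j^\sharp\le|l_j|+\big(\E\av{|l|^2}\big)^{1/2}\lesssim|x-x'|+|y-y'|+|z-z'|+W_2(\mu,\mu').
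\]
The Lipschitz bounds now follow from Corollary \ref{entries}.

The formulas above and the symmetry of $u^N$ give $\cL U^N(t,x,\mu)=\E\,L_\mu u^N(t,\bxi)$. By \eqref{kolm} and dominated convergence, $\partial_tU^N(t,x,\mu)=-\E\,L^Nu^N(t,\bxi)$, and this is continuous in $t$. Hence Lemma \ref{cons} bounds the first term in \eqref{approx}. The second is $\lesssim\varepsilon_N(\mu)$, because $\Phi$ is Lipschitz and $|\Phi_0^N-\Phi_0|\lesssim1/N$.
\end{proof}

\begin{proposition}\label{exist}
There is a classical solution $U$ with $\sup_t\|U(t,\cdot,\cdot)\|_{2,1}\lesssim1$ whose derivatives in $(x,\mu)$ are jointly continuous in all variables.
\end{proposition}

\begin{proof}
By Lemma \ref{avg}, the functions $U^N$ are Lipschitz in $(x,\mu)$, uniformly in $N$ and $t$. By \eqref{approx}, \eqref{growth} and \eqref{lln}, at each $(x,\mu)$ both $U^N(T,x,\mu)$ and $\partial_tU^N(t,x,\mu)$ are bounded uniformly in $N$ and $t$. The sequence is thus pointwise bounded and equicontinuous on the separable space $[0,T]\times\R^d\times\cP$, so a subsequence converges pointwise to a continuous function $U$.

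By Lemma \ref{closed}, $U(t,\cdot,\cdot)\in C_b^{2,1}$ with $\|U(t,\cdot,\cdot)\|_{2,1}\lesssim1$, and $\cL U^N\to\cL U$ pointwise along the subsequence. Integrate \eqref{approx} in time and pass to the limit, using \eqref{growth} for domination. This gives
\[
U(t,x,\mu)=\Phi(x,\mu)+\int_t^T\cL U(s,x,\mu)\,ds.
\]
Now apply Lemma \ref{closed} to $f_n=U(t_n,\cdot,\cdot)$ with $t_n\to t$. It shows that $\cL U$ and the seven derivatives of $U$ are continuous in $t$. Hence $U$ is $C^1$ in $t$ and solves \eqref{pde}. The seven derivatives are uniformly Lipschitz in the other variables, so they are jointly continuous.
\end{proof}

\section{It\^o's formula and the PDE}

It remains to identify the solution. The finite-dimensional It\^o formula is enough for this.

\begin{proposition}\label{verif}
If $U$ is a classical solution, then $U(t,x,P_\xi)=\E[\Phi(X_T^{t,x,\xi},\mu_T)]$ for all initial data $(t,x,\xi)$.
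\end{proposition}

\begin{proof}
In this proof $C$ may depend on $U$ and on the initial data, but not on $N$. Let $Z^0$ be a copy of $X^{t,x,\xi}$, and let $Z^1,\dots,Z^N$ be copies of $X^{t,\xi}$, built from independent Brownian motions and initial values. Then $Z=(Z^i)_{i\in I}$ is a diffusion with generator $L_{\mu_s}$ at time $s$.

Put $v(s,\bx)=U(s,x_0,m_\bx)$. By Lemma \ref{proj}, $\partial_0v=\partial_xU$ and $\partial_0^2v=\partial_x^2U$, while for $j\ge1$
\[
\partial_jv=\tfrac1N\partial_\mu U(x_j),\qquad\partial_j^2v=\tfrac1N\partial_y\partial_\mu U(x_j)+\tfrac1{N^2}\partial_\mu^2U(x_j,x_j),
\]
the arguments $(s,x_0,m_\bx)$ being suppressed. Thus $|\partial_iv|+|\partial_i^2v|\le C\lambda_i$. The PDE at the point $(s,x_0,m_\bx)$ gives
\begin{equation}\label{defect}
\big|\partial_sv+L_{m_\bx}v\big|=\frac1{2N^2}\Big|\sum_{j=1}^Na(x_j,m_\bx):\partial_\mu^2U(x_j,x_j)\Big|\le\frac CN\big(1+M(m_\bx)^2\big).
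\end{equation}
By It\^o's formula,
\begin{equation}\label{ito}
\E\,v(T,Z_T)-\E\,v(t,Z_t)=\int_t^T\E\big[(\partial_sv+L_{\mu_s}v)(s,Z_s)\big]\,ds.
\end{equation}

Definition \ref{class} does not require joint continuity of the derivatives, so we justify \eqref{ito}. The function $v$ is $C^1$ in $s$, and it is $C^2$ in $\bx$ with bounded first and second derivatives. By the PDE, $\partial_sv$ is continuous in $\bx$ and bounded by $C(1+|\bx|^2)$. Mollifying $v$ in $\bx$ with a compactly supported kernel therefore produces a $C^{1,2}$ function with bounded gradient, for which \eqref{ito} holds. As the mollification is removed, the function and its derivatives converge pointwise. Dominated convergence applies because $Z$ has bounded second moments, and \eqref{ito} follows.

By \eqref{defect} and Lemma \ref{cons}, the right-hand side of \eqref{ito} is at most $C\int_t^T\varepsilon_N(\mu_s)\,ds$ in absolute value. This tends to $0$ by \eqref{lln} and dominated convergence. The left-hand side equals $\E\,\Phi(Z_T^0,m_{Z_T})-\E\,U(t,x,m_{Z_t})$. Since $\Phi$ and $U(t,\cdot,\cdot)$ are Lipschitz, \eqref{lln} shows that it tends to $\E[\Phi(X_T^{t,x,\xi},\mu_T)]-U(t,x,P_\xi)$.
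\end{proof}

We arrive at the main theorem of \cite{BLPR} (Theorem 7.2 in the journal version).

\begin{theorem}\label{main}
Under Hypothesis (H), the right-hand side of \eqref{V} depends on $\xi$ only through its law, and $V$ is the unique classical solution of \eqref{pde}. Its first and second derivatives in $(x,\mu)$ are jointly continuous, and they are bounded and Lipschitz uniformly in $t$. Moreover,
\[
|\partial_tV(t,x,\mu)|\lesssim1+|x|^2+M(\mu)^2.
\]
If $b$ and $\sigma$ are bounded, then so is $\partial_tV$, and $V$ is the unique solution of \eqref{pde} in $C_b^{1,(2,1)}$.
\end{theorem}

\begin{proof}
Proposition \ref{exist} provides a classical solution with the stated regularity. By Proposition \ref{verif}, every classical solution is given by \eqref{V}. The bounds on $\partial_tV=-\cL V$ follow from \eqref{growth} and, for bounded coefficients, from the definition of $\cL$.
\end{proof}

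\begin{remark}
The first arXiv version of \cite{BLPR} omits the subscript $b$ in the statement of the theorem; the spaces defined and used there are those with bounded derivatives. That paper also uses boundedness of the coefficients. Without it $\partial_tV$ can be unbounded, as the example $d=1$, $b=\Phi=x$, $\sigma=0$, $V=xe^{T-t}$ shows. Theorem \ref{main} covers both cases.
\end{remark}

\begin{remark}
The proof in \cite{BLPR} yields further information which is not part of the theorem: differentiability of the process $X^{t,x,\xi}$ with respect to $P_\xi$, representation formulas for the derivatives of $V$, and their $\frac12$-H\"older continuity in time. We have neither used nor reproved these results.
\end{remark}

\end{document}
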